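\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\newcommand\R{\mathbf{R}}
\newcommand\N{\mathbf{N}}
\newcommand\Z{\mathbf{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,{\rm d}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transform and finite speed propagation]
{Riesz transform and finite speed propagation:
a short proof of Sikora's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a self-adjoint operator on a vector bundle over a doubling
space, with on-diagonal bounds and finite speed propagation. Sikora
proved that if $A$ is local and $AL^{-\alpha}$ is bounded on $L^2$,
then $AL^{-\alpha}$ is of weak type $(1,1)$. We give a short proof of
this theorem in full generality. An explicit formula shows that, off a
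level set of the maximal function of $f$, the Riesz transform of $f$
coincides with that of a section of controlled $L^2$ norm. We need
neither a Whitney covering nor any estimate for a kernel involving $A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the non-negative Laplace operator on $\R^n$. The Riesz
transform $\nabla\Delta^{-1/2}$ is of weak type $(1,1)$ and is bounded
on $L^p$ for $1<p<\infty$. The problem of extending this to complete
Riemannian manifolds goes back to Strichartz \cite{Str}. For $p\le2$,
Coulhon and Duong \cite{CD} solved it on doubling manifolds with
Gaussian heat kernel bounds. Sikora \cite[Theorem~5]{Si} then replaced
the Laplacian by an abstract operator $L$ on a vector bundle, the
gradient by a local operator $A$, and the exponent $1/2$ by any
$\alpha>0$. Our aim is to simplify the proof of his result, which is
Theorem~\ref{main} below.

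The proof in \cite{Si} follows the scheme of \cite{CD,DM}. One takes
the Calder\'on--Zygmund decomposition $f=g+\sum b_i$ and moves a
smoothed copy $\Phi(r_i\sqrt L)b_i$ of each bad function into the good
part. The main work is then a H\"ormander type estimate for the kernel
of $AL^{-\alpha}(I-\Phi(r\sqrt L))$. It requires a division of the
space into annuli, a new multiplier for each annulus, and a summable
bound for these multipliers, which is derived from high order
vanishing of $1-\Phi$ at the origin.

Recently Ouyang, Spector and Stockdale \cite{OSS} avoided kernel
estimates on $\R^n$. They solve an obstacle problem to write
$f=g+\Delta^{1/2}u$, where $u$ vanishes off a set of small measure,
and they discard the second term because $\nabla$ is local. Chen,
Jiang, Li and Li \cite{CJLL} carried this over to all complete
manifolds, and Ouhabaz \cite{Ou} to elliptic and magnetic
Schr\"odinger operators. Where it applies, the obstacle method needs no
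doubling and gives absolute constants. However, the constructions in
\cite{OSS,CJLL} rest on the sub-Markov property of
$\exp(-tL^\alpha)$. This property is not available in
Theorem~\ref{main}, which includes operators on differential forms,
and it fails even for $L=\Delta$ when $\alpha>1$.

We use locality as in \cite{OSS}, but we obtain the decomposition from
a formula. We cut $f$ into dyadic layers according to the distance
from the set where its maximal function is small. To each layer we
apply, at the matching scale, the scalar identity
\[
 1=\Phi(s)+\eta(s)\Phi(s)+s^{2\alpha}\Psi(s).
\]
The last term is removed by locality. The contributions of the first
term are almost orthogonal in space, and those of the second are
almost orthogonal in the spectrum of $L$. Hence a single $L^2$
estimate for the smoothed layers finishes the proof. That estimate
corresponds to the easy half of the argument in \cite{Si}, and the
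other half is no longer needed. What makes the identity possible is
that we choose $\Phi$ \emph{without real zeros}, so that we can divide
by it.

Smoothing by a function $\Phi$ with compactly supported Fourier
transform is taken from \cite{Si} and relies on an observation of
Cheeger, Gromov and Taylor \cite{CGT}. Our $\Psi$ comes from
truncating a Calder\'on reproducing formula. Such formulas were
combined with finite speed propagation in \cite{HLMMY,AMM} to build
Hardy space atoms of the form $L^Mb$ with $b$ supported in a ball.

The paper \cite{Si} also contains a second, independent theorem, on
Gaussian bounds. For completeness we prove it in \S\ref{sgauss}. There
we keep Sikora's method and only shorten one estimate.

\section{Assumptions and notation}

Let $(X,\rho)$ be a metric space with a Borel measure $\mu$, and let
$B(x,r)$ denote the open balls. Let $TX$ and $T'X$ be vector bundles
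of finite rank over $X$ with measurable scalar products. We write
$|\cdo|$ for the norm in a fiber, $\|\cdo\|_p$ for the $L^p$ norm, and
$K_S$ for the kernel of an integral operator $S$. The support of a
section is the complement of the largest open set on which it vanishes
almost everywhere.

Throughout, $L$ is a positive definite self-adjoint operator on
$L^2(TX)$. The hypotheses are those of \cite{Si}.

\begin{assum}\label{adoub}
Balls have finite positive measure, and
$\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in X$ and $r>0$.
\end{assum}

\begin{assum}\label{adiag}
For some integer $m\ge1$ and all $x\in X$, $r>0$,
\[
 \int_X|K_{(I+r^2L)^{-m}}(x,y)|^2\dd\mu(y)\le \frac{C}{\mu(B(x,r))}.
\]
\end{assum}

\begin{assum}\label{afs}
If $f_i\in L^2(TX)$ vanishes outside $B(x_i,r_i)$ for $i=1,2$, and
$0\le t<\rho(x_1,x_2)-r_1-r_2$, then
$\langle\cos(t\sqrt L)f_1,f_2\rangle=0$.
\end{assum}

In \cite{Si} Assumption~\ref{adiag} is imposed for all large
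exponents, while we need only one. Assumption~\ref{afs} is stated
there for continuous sections, which is equivalent by density. Until
\S\ref{sgauss}, constants $C$ depend only on $m$, $\alpha$ and the
constants in Assumptions~\ref{adoub} and~\ref{adiag}.

Assumption~\ref{adoub} implies that $X$ is separable. We put
\[
 Mf(x)=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\dd\mu,
\]
where $B$ runs over open balls, so that the sets $\{Mf>\lambda\}$ are
open. By doubling, $Mf$ is comparable to the centered maximal
function. The Hardy--Littlewood and Lebesgue theorems
\cite[Theorems~2.2 and~1.8]{He} therefore give, for $f\in L^1(TX)$ and
$\lambda>0$,
\begin{equation}\label{max}
 \mu(\{Mf>\lambda\})\le C\lambda^{-1}\|f\|_1,
 \qquad |f|\le Mf\quad\mbox{a.e.}
\end{equation}
The only results we quote are (\ref{max}), the spectral theorem and
the Marcinkiewicz interpolation theorem.

\section{Main results}

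\begin{theorem}[Sikora]\label{main}
Let Assumptions~\ref{adoub}--\ref{afs} hold and let $\alpha>0$. Let
$A\colon D(A)\to L^2(T'X)$ be a linear operator with
$D(L^\alpha)\subseteq D(A)\subseteq L^2(TX)$ such that
\begin{equation}\label{local}
 \supp Au\subseteq\supp u\qquad\forall u\in D(A).
\end{equation}
If $AL^{-\alpha}$ is bounded from $L^2(TX)$ to $L^2(T'X)$, then it is
of weak type $(1,1)$, and it is bounded from $L^p(TX)$ to $L^p(T'X)$
for $1<p\le2$.
\end{theorem}

We deduce Theorem~\ref{main} from the following decomposition, in
which $A$ plays no role.

\begin{theorem}\label{dec}
Let Assumptions~\ref{adoub}--\ref{afs} hold, let $\alpha,\lambda>0$
and let $f\in L^1(TX)\cap L^2(TX)$. Suppose that
$\Omega=\{Mf>\lambda\}$ is not all of $X$. Then
\[
 f=G+\sum_{k\in\Z}L^\alpha u_k,
 \qquad \|G\|_2^2\le C\lambda\|f\|_1,
\]
where $u_k\in D(L^\alpha)$, $\supp u_k\subseteq\Omega$, and the series
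converges in $L^2(TX)$.
\end{theorem}

{\em Remarks.} 1. Boundedness of $AL^{-\alpha}$ means that there is a
bounded operator $S\colon L^2(TX)\to L^2(T'X)$ with $SL^\alpha u=Au$
for all $u\in D(L^\alpha)$. We use it only in this form, so the proof
also applies when $L$ has a null space.

2. The good part in \cite{OSS,CJLL} is pointwise bounded by $\lambda$.
We claim only an $L^2$ bound for $G$, which is all that the weak type
estimate requires.

\section{Finite speed propagation}

We say that a function $F$ on $\R$ is \emph{of type $a$} if
$F(s)=\int\cos(ts)\dd\nu(t)$ for a finite, real, even measure $\nu$
on $[-a,a]$. Such a function is bounded and real. By convolution, the
product of functions of types $a$ and $b$ is of type $a+b$.

If $F$ is of type $1$, then for all $r>0$ and $w\in L^2(TX)$
\begin{equation}\label{prop}
 \supp F(r\sqrt L)w\subseteq\{x\colon\rho(x,\supp w)\le r\}
\end{equation}
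(compare \cite{CGT} and \cite[Lemma~3]{Si}). Indeed, suppose that
$\rho(x,\supp w)>r+2\varepsilon$. Cut $w$ into countably many disjoint
pieces, each carried by a ball of radius $\varepsilon$ centered in
$\supp w$. Assumption~\ref{afs}, applied to each piece, shows that
$\cos(tr\sqrt L)w=0$ on $B(x,\varepsilon)$ for $|t|\le1$. Now
integrate with respect to $\nu$.

\begin{lemma}\label{scalar}
There exist functions $\Phi$ and $\Psi$ of type $1$ and a continuous
real function $\eta$ on $[0,\infty)$ such that, for all $s\ge0$,
\begin{gather}
 1=\Phi(s)+\eta(s)\Phi(s)+s^{2\alpha}\Psi(s),\label{id}\\
 0<\Phi(s)\le C(1+s^2)^{-m},\qquad
 |\eta(s)|\le C\min(s^2,s^{-2}).\label{size}
\end{gather}
\end{lemma}

\begin{proof}
The function
\[
 \varphi(s)=3\int_0^1(1-t)^2\cos(ts)\dd t=\frac{6(s-\sin s)}{s^3}
\]
is of type $1$, is comparable to $(1+s^2)^{-1}$ on $\R$, and
satisfies $\varphi(0)=1$. Fix an integer $n\ge m+\alpha+1$ and put
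\[
 \Phi(s)=\varphi\Big(\frac{s}{m+n}\Big)^m,\qquad
 W(s)=c\,\varphi\Big(\frac{s}{m+n}\Big)^n,
\]
where $c>0$ is chosen so that $\int_0^\infty W(t)t^{2\alpha-1}\dd t=1$.
Splitting this integral at $t=s$ gives
$1=s^{2\alpha}\psi(s)+\theta(s)$, where
\[
 \psi(s)=\int_0^1W(ts)t^{2\alpha-1}\dd t,\qquad
 \theta(s)=\int_s^\infty W(t)t^{2\alpha-1}\dd t.
\]
Multiplying by $1-\Phi$, we obtain (\ref{id}) with
\[
 \Psi=(1-\Phi)\psi,\qquad \eta=(1-\Phi)\theta/\Phi.
\]
The functions $\Phi$ and $1-\Phi$ are of type $m/(m+n)$. The dilates
$W(t\cdo)$, $0<t\le1$, are of type $n/(m+n)$, and so is $\psi$,
because $t^{2\alpha-1}$ is integrable on $(0,1)$. Hence $\Phi$ and
$\Psi$ are of type $1$. Finally,
$0\le\theta(s)\le C(1+s^2)^{-m-1}$, so
$\theta(s)/\Phi(s)\le C(1+s^2)^{-1}$. Since
$|1-\Phi(s)|\le C\min(s^2,1)$, the bound for $\eta$ follows.
\end{proof}

The next lemma is the only place where we use Assumption~\ref{adiag}.
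It is a form of \cite[Lemma~7]{Si}.

\begin{lemma}\label{mean}
For all $r>0$ and $w\in L^2(TX)$, and for almost every $x$,
\[
 |\Phi(r\sqrt L)w(x)|^2\le
 \frac{C}{\mu(B(x,r))}\int_{B(x,3r)}|w|^2\dd\mu .
\]
\end{lemma}

\begin{proof}
By (\ref{size}), $\Phi(r\sqrt L)w=(I+r^2L)^{-m}v$ with
$\|v\|_2\le C\|w\|_2$. So Assumption~\ref{adiag} and the
Cauchy--Schwarz inequality give
\[
 |\Phi(r\sqrt L)w(x)|^2\le C\mu(B(x,r))^{-1}\|w\|_2^2
 \quad\mbox{a.e.}
\]
For almost every $x$ in a ball $B(z,r)$, by (\ref{prop}), the left
side does not change if we replace $w$ by $\one_{B(z,2r)}w$. For such
$x$ we have $B(z,2r)\subseteq B(x,3r)$, and countably many balls
$B(z,r)$ cover $X$.
\end{proof}

\section{Riesz transform, proof of Theorems~\ref{main} and~\ref{dec}}

\begin{proof}[Proof of Theorem~\ref{dec}]
Put $\delta(x)=\rho(x,X\setminus\Omega)$ and $r_k=2^k$. The open set
$\Omega$ is the disjoint union of the layers
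$E_k=\{2r_k<\delta\le4r_k\}$, $k\in\Z$. We define
\[
 f_k=\one_{E_k}f,\qquad h_k=\Phi(r_k\sqrt L)f_k,\qquad
 u_k=r_k^{2\alpha}\Psi(r_k\sqrt L)f_k .
\]
By Lemma~\ref{scalar} the function $s^{2\alpha}\Psi(s)$ is bounded, so
$u_k\in D(L^\alpha)$, and
\begin{equation}\label{piece}
 f_k=h_k+\eta(r_k\sqrt L)h_k+L^\alpha u_k .
\end{equation}
Since $\delta$ is $1$-Lipschitz, (\ref{prop}) gives
\begin{equation}\label{layers}
 \supp h_k\cup\supp u_k\subseteq\{r_k\le\delta\le5r_k\}
 \subseteq\Omega .
\end{equation}

We claim that
\begin{equation}\label{key}
 \|h_k\|_2^2\le C\lambda\|f_k\|_1 .
\end{equation}
Write $r=r_k$ and let $w\in L^2(TX)$. By the Cauchy--Schwarz
inequality, Lemma~\ref{mean} and Fubini's theorem,
\begin{align*}
 |\langle h_k,w\rangle|^2
 &=|\langle f_k,\Phi(r\sqrt L)w\rangle|^2
 \le\|f_k\|_1\int_X|f_k|\,|\Phi(r\sqrt L)w|^2\dd\mu\\
 &\le C\|f_k\|_1\int_X|w(y)|^2
 \bigg(\int_{B(y,3r)}\frac{|f_k(x)|}{\mu(B(x,r))}\dd\mu(x)\bigg)
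 \dd\mu(y).
\end{align*}
The inner integral vanishes unless $B(y,3r)$ meets $E_k$. In that case
$\delta(y)<7r$, so $B(y,7r)$ contains a point where $Mf\le\lambda$.
For $x\in B(y,3r)$ we also have
$\mu(B(y,7r))\le\mu(B(x,10r))\le C\mu(B(x,r))$. Thus the inner
integral is at most
\[
 \frac{C}{\mu(B(y,7r))}\int_{B(y,7r)}|f|\dd\mu\le C\lambda ,
\]
which proves (\ref{key}).

Now we sum over $k$ in an arbitrary finite set. By (\ref{layers}),
each point lies in at most three of the sets $\supp h_k$, so
\begin{equation}\label{space}
 \Big\|\sum_kh_k\Big\|_2^2\le3\sum_k\|h_k\|_2^2 .
\end{equation}
By (\ref{size}), $\sum_k\eta(2^ks)^2\le C$ for all $s\ge0$. The
spectral theorem then gives
$\sum_k\|\eta(r_k\sqrt L)w\|_2^2\le C\|w\|_2^2$, and hence
\begin{equation}\label{freq}
 \Big\|\sum_k\eta(r_k\sqrt L)h_k\Big\|_2^2
 =\sup_{\|w\|_2\le1}
 \Big|\sum_k\langle h_k,\eta(r_k\sqrt L)w\rangle\Big|^2
 \le C\sum_k\|h_k\|_2^2 .
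\end{equation}
By (\ref{key}), $\sum_{k\in\Z}\|h_k\|_2^2\le C\lambda\|f\|_1$. It
follows from (\ref{space}) and (\ref{freq}) that both series in
\[
 G=\one_{X\setminus\Omega}f+\sum_{k\in\Z}h_k
 +\sum_{k\in\Z}\eta(r_k\sqrt L)h_k
\]
converge in $L^2$, and that their sums have squared norm at most
$C\lambda\|f\|_1$. The first term obeys the same bound, because
$|f|\le\lambda$ almost everywhere off $\Omega$ by (\ref{max}). Finally
$\sum_kf_k=\one_\Omega f$ in $L^2$, so summing (\ref{piece}) gives
$f=G+\sum_kL^\alpha u_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the bounded extension of $AL^{-\alpha}$ to $L^2(TX)$, and
let $\|S\|$ be its norm. Take $f\in L^1(TX)\cap L^2(TX)$ and
$\lambda>0$, and put $\Omega=\{Mf>\lambda\}$. If $\Omega\ne X$, then
Theorem~\ref{dec} gives $Sf=SG+\sum_kAu_k$ in $L^2(T'X)$. By
(\ref{local}) each $Au_k$ is supported in $\Omega$. So $Sf=SG$ almost
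everywhere off $\Omega$, and by Chebyshev's inequality and (\ref{max})
\[
 \mu(\{|Sf|>\lambda\})\le\mu(\Omega)+\frac{\|SG\|_2^2}{\lambda^2}
 \le C(1+\|S\|^2)\frac{\|f\|_1}{\lambda}.
\]
If $\Omega=X$, the same bound follows from (\ref{max}) alone. By
density $S$ extends to an operator of weak type $(1,1)$ on $L^1(TX)$.
Marcinkiewicz interpolation with the $L^2$ bound gives the $L^p$ bound
for $1<p<2$.
\end{proof}

\section{Off-diagonal Gaussian bounds}\label{sgauss}

This section is independent of the proof above, and only
Assumption~\ref{afs} is needed. As in \cite[Theorem~4]{Si}, we drop the
waves that have not yet travelled from $y$ to $x$. The only change is
a substitution that reduces the estimate of the remaining part to the
decay of the Fourier transform of a Schwartz function.

Kernels are defined up to null sets, so a statement at two given
points needs a convention. The values of $K_{\exp(-tL)}$ (in local
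orthonormal frames) and of the left side of (\ref{vz}) are understood
as limits of averages over balls shrinking to these points, and we
consider points where the limits exist. At points of continuity these
are the usual values.

\begin{theorem}[Sikora]\label{gauss}
Let Assumption~\ref{afs} hold. Let $N\in\N$ and $x,y\in X$, put
$d=\rho(x,y)$, and suppose that
\begin{equation}\label{vz}
 \|K_{(I+r^2L)^{-N/4}}(z,\cdo)\|_2\le V_z(r)
 \qquad\forall r>0,\ z\in\{x,y\}.
\end{equation}
Then for $0<t<d^2$
\[
 |K_{\exp(-tL)}(x,y)|\le
 C_N\,V_x(t/d)\,V_y(t/d)\,\frac{\sqrt t}{d}\,e^{-d^2/(4t)}.
\]
\end{theorem}

\begin{proof}
Put $\tau=t/d$ and $\varepsilon=t/d^2<1$. Fix $\chi\in C^\infty(\R)$
equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. Insert
the factor $\chi((u-d)/\tau)$ in the integral
\[
 e^{-ts^2}=\frac1{\sqrt{\pi t}}\int_0^\infty
 e^{-u^2/(4t)}\cos(us)\dd u
\]
and call the result $F(s)$. The substitution $u=d+\tau v$ gives
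\[
 F(s)=\frac{\sqrt t}{\sqrt\pi\,d}\,e^{-d^2/(4t)}
 \int_\R\chi(v)e^{-v/2-\varepsilon v^2/4}\cos(sd+\tau sv)\dd v .
\]
The functions $\chi(v)e^{-v/2-\varepsilon v^2/4}$,
$0\le\varepsilon\le1$, form a bounded subset of the Schwartz space.
Therefore
\[
 |F(s)|\le C_N\frac{\sqrt t}{d}\,e^{-d^2/(4t)}(1+\tau^2s^2)^{-N/2}.
\]
We changed the integrand only for $u\le d-\tau/2$. Let $f_1$ and $f_2$
vanish outside $B(y,\sigma)$ and $B(x,\sigma)$ respectively, where
$\sigma<\tau/4$, and put $R=(I+\tau^2L)^{-N/4}$. By
Assumption~\ref{afs} and the spectral theorem,
\[
 |\langle e^{-tL}f_1,f_2\rangle|=|\langle F(\sqrt L)f_1,f_2\rangle|
 \le C_N\frac{\sqrt t}{d}\,e^{-d^2/(4t)}\|Rf_1\|_2\|Rf_2\|_2 .
\]
By duality, $\|Rf_i\|_2\le\int_X|f_i(z)|\,\|K_R(z,\cdo)\|_2\dd\mu(z)$.
Take $f_i$ constant on its ball in the local frame, with
$\|f_i\|_1=1$. Letting $\sigma\to0$ and using (\ref{vz}) with $r=\tau$
completes the proof.
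\end{proof}

\end{document}
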